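\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=22mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\conv}{conv}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{\bf The Erdős--Szekeres Problem for $k$-Convex Polygons:\\ Quasi-Polynomial Upper and Lower Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\footnotesize
A planar point set is $k$-convex if it is the vertex set of a simple polygon whose interior meets every line in at most $k$ intervals. Let $f_k(n)$ be the size of the largest $k$-convex subset guaranteed in $n$ points in general position. It is known that $f_1(n)=\Theta(\log n)$ and $f_2(n)=\Theta(\log^2 n)$, while for fixed $k\ge3$ the known bounds were $\Omega(\log^k n)$ and $O(\sqrt n)$. We show that neither is close to the truth: $f_k(n)=2^{(\log n)^{1/2+o(1)}}$ for every fixed $k\ge3$. More precisely, we determine $\log f_k(n)$ up to a factor $O(\sqrt{\log\log n})$, and we estimate its dependence on $k$. The lower bound combines a random construction of \textbf{tree-like subsets} with a monotone subsequence theorem for labelled binary trees. The upper bound comes from an explicit set with integer coordinates.
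\end{abstract}

\section{Introduction and Statement of Results}

Our starting point is a question that Erdős and Szekeres asked in 1935 \cite{ES}. All point sets below are finite subsets of the plane in general position (no three points on a line), and all logarithms are binary.

\medskip
{\bf The Convex Polygon Problem.} {\it How many points are needed to force $n$ of them to be the vertices of a convex polygon?}
\medskip

The answer is at least $2^{n-2}+1$ \cite{ES2} and at most $2^{n+o(n)}$ \cite{Suk}. Thus only logarithmically many points of a given set can be guaranteed to lie in convex position, and one may ask what is gained by relaxing convexity.

In 2012, Aichholzer et al.\ \cite{polygons} introduced $k$-convex polygons, and in 2014 the notion was carried over to point sets \cite{sets}. A simple polygon is {\it $k$-convex} if every line meets its interior in at most $k$ connected components. A point set is {\it $k$-convex} if it is the vertex set of such a polygon; sets of fewer than three points also count as $k$-convex. For $k=1$ this is convex position.

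\medskip
{\bf The $k$-Convex Polygon Problem.} {\it Find the largest integer $f_k(n)$ such that every set of $n$ points has a $k$-convex subset of size $f_k(n)$. Equivalently, find the least integer $g_k(n)$ such that every set of $g_k(n)$ points has a $k$-convex subset of size $n$.}
\medskip

The case $k=2$ was settled in \cite{sets}, where it is proved that $f_2(n)=\Theta(\log^2n)$. In 2020, Balko, Bhore, Martínez-Sandoval and Valtr \cite{BBMV} showed that $f_k(n)=\Omega(\log^kn)$ for every fixed $k$. They also found arbitrarily large $3$-convex sets whose convex subsets have only logarithmic size.

In the other direction, fewer than $2\sqrt n$ lines separate every two points of a slightly perturbed square grid with $n$ points, which gives $f_k(n)\le4k\sqrt n$. We are not aware of an earlier upper bound of smaller order for $k\ge3$. In particular, it was open whether $f_3(n)$ is polylogarithmic, polynomial, or neither. Table~\ref{tab} summarizes the situation.

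\begin{table}[h!]
\centering\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|c|c|c|}
\hline
\textbf{Source} & \textbf{Range} & \textbf{Lower bound} & \textbf{Upper bound}\\ \hline
Erdős--Szekeres \cite{ES,ES2} & $k=1$ & $\Omega(\log n)$ & $O(\log n)$\\
Aichholzer et al.\ \cite{sets} & $k=2$ & $\Omega(\log^2n)$ & $O(\log^2n)$\\
Balko et al.\ \cite{BBMV} & $k\ge3$ & $\Omega(\log^kn)$ & \\
Perturbed grid & $k\ge3$ & & $O(\sqrt n)$\\
\textbf{This paper} & $k\ge3$ & $2^{\Omega(\sqrt{\log n/\log\log n})}$ & $2^{O(\sqrt{\log n})}$\\ \hline
\end{tabular}
\caption{\footnotesize Bounds on $f_k(n)$ for fixed $k$.}
\label{tab}
\end{table}

We prove that the pattern $\log n,\ \log^2n$ breaks at $k=3$, and that from then on $k$ affects only the constant in the exponent, up to a factor $\sqrt{\log\log n}$.

\begin{theorem}\label{main}
There are absolute constants $c>0$ and $n_0$ such that, for $n\ge n_0$ and $3\le k\le\log n/\log\log n$,
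\[
c\sqrt{\frac{k\log n}{\log\log n}}\ \le\ \log f_k(n)\ \le\ 12\sqrt{k\log k\cdot\log n}.
\]
In particular, $f_k(n)=2^{(\log n)^{1/2+o(1)}}$ for every fixed $k\ge3$.
\end{theorem}

The bound of \cite{BBMV} gives $g_k(n)\le2^{O(n^{1/k})}$, and the grid gives $g_k(n)=\Omega(n^2)$. The true growth is quasi-polynomial.

\begin{theorem}\label{inverse}
There is an absolute constant $C$ such that, for every fixed $k\ge3$ and all large $n$,
\[
n^{\log n/(144\,k\log k)}\ \le\ g_k(n)\ \le\ n^{C\log n\log\log n}.
\]
\end{theorem}

The $3$-convex subsets that we find have a special form. They are {\it decomposable} in the sense of Balko, Kynčl, Langerman and Pilz \cite{BKLP}: they are built recursively by placing one set deep below another, as in the classical construction without long cups and caps (Definition~\ref{dec}).

\begin{theorem}\label{decomp}
For every integer $h\ge1$, every set of at least $(260h^2)^{1495h^2}$ points contains $2^h$ points that form a decomposable set or the mirror image of one.
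\end{theorem}

Decomposable sets are $3$-convex (Lemma~\ref{five}). So by Theorem~\ref{inverse}, the bound $2^{O(h^2\log h)}$ in Theorem~\ref{decomp} cannot be lowered to $2^{o(h^2)}$. We have not tried to optimize the constants.

\section{Structure of the Paper}

Section~\ref{sec:defs} restates $k$-convexity in terms of cyclic orderings and introduces decomposable and tree-like sets. In Section~\ref{sec:tree} we show that every set of $n$ points has a tree-like subset of height $\Omega(\log n/\log\log n)$. Section~\ref{sec:labels} is purely combinatorial: it finds $2^{\Omega(\sqrt H)}$ well-ordered leaves in any labelled tree of height $H$. Section~\ref{sec:lower} combines these two results to produce large $k$-convex subsets, and Section~\ref{sec:upper} constructs sets that have none. Section~\ref{sec:concl} lists what remains open.

\section{Basic Definitions}
\label{sec:defs}

After a small rotation, the points of a set have distinct abscissae, and we always assume this. We write $p<q$ if $p$ is to the left of $q$, and $s(p,q)$ for the slope of the line $pq$. A triple $p<q<r$ is a {\it cup} if $s(p,q)<s(q,r)$, and a {\it cap} otherwise. We will use the following fact:
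\begin{quote}
$(*)$\quad if a non-vertical line has $p$ and $r$ above it and $q$ below it, where $p<q<r$, then the triple is a cup; in the opposite situation it is a cap.
\end{quote}

\subsection{Cyclic Orderings}

The next criterion is essentially the description of $k$-convexity by the stabbing number \cite{polygons}. We include a proof for completeness.

\begin{lemma}\label{cyc}
A set $X$ of at least three points is $k$-convex if and only if it has a cyclic ordering in which every line disjoint from $X$ separates at most $2k$ pairs of consecutive points.
\end{lemma}

\begin{proof}
The order along a $k$-convex polygon has this property. Conversely, among the orderings with this property choose one whose closed polygonal line is shortest. Suppose that two of its directed edges $pq$ and $p'q'$ cross at a point $o$. Replacing them by $pp'$ and $qq'$ gives a shorter cyclic ordering. A line avoiding $X\cup\{o\}$ that crosses $pp'$ also crosses $po$ or $op'$, and similarly for $qq'$. So no line separates more pairs than before (a line through $o$ can be shifted slightly), a contradiction. Hence the ordering defines a simple polygon.

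Suppose that a line meets its interior in $k+1$ components. In each gap between successive components choose a point, exterior to the polygon if possible. A gap with no exterior point contains a vertex, so there are at most two such gaps. Replace the points chosen in them by nearby exterior points, and move the line slightly so that it passes through these. The line now carries $k+1$ interior points alternating with $k$ exterior ones. This remains true after a further small move that makes it avoid $X$. It then crosses at least $2k+2$ edges, a contradiction.
\end{proof}

Deleting points from an ordering cannot increase the number of separated pairs. Thus subsets of $k$-convex sets are $k$-convex.

\subsection{Decomposable Sets}

\begin{definition}[Decomposable Set, \cite{BKLP}]\label{dec}
Let $A$ lie to the left of $B$. We say that $A$ is deep below $B$ if every triple with two points in $A$ and one in $B$ is a cup, and every triple with one point in $A$ and two in $B$ is a cap. A set is decomposable if it is a single point, or a union of two decomposable sets one of which is deep below the other.
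\end{definition}

Non-empty subsets of decomposable sets are decomposable. By a mirror image we mean the image under $(x,y)\mapsto(x,-y)$.

\begin{lemma}\label{five}
Let $X$ be a decomposable set or the mirror image of one, ordered from left to right. Every line disjoint from $X$ separates at most five pairs of consecutive points. In particular, $X$ is $3$-convex.
\end{lemma}

\begin{proof}
We may assume that $X$ is decomposable and that the line is not vertical. Six separated pairs give seven points lying alternately on the two sides of the line. Among them are six points $p_1<\dots<p_6$ such that those with odd index lie above the line and the others lie below it. By $(*)$, the triples $p_1p_2p_3$ and $p_1p_4p_5$ are cups, and $p_2p_3p_6$ is a cap.

For some $i$, the set $\{p_1,\dots,p_i\}$ is deep below $\{p_{i+1},\dots,p_6\}$. The first triple excludes $i=1$, the second excludes $i=2,3$, and the third excludes $i=4,5$. This is a contradiction. Closing the ordering into a cycle adds one pair, so Lemma~\ref{cyc} applies with $k=3$.
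\end{proof}

\subsection{Labelled Trees}

A {\it labelled tree of height $H$} is a complete binary tree with $2^H$ leaves, ordered from left to right, whose inner nodes $v$ carry distinct real labels $\lambda(v)$. A node is {\it under} $v$ if it is $v$ or a descendant of $v$. The lowest common ancestor of $u$ and $v$ is denoted by $u\wedge v$.

\begin{definition}[Tree-like Set]
A set of $2^H$ points is tree-like of height $H$ if its points, taken from left to right, can be identified with the leaves of a labelled tree of height $H$ so that, for all $p<q<r$,
\begin{equation}\label{step}
pqr\text{ is a cup}\iff\lambda(p\wedge q)<\lambda(q\wedge r).
\end{equation}
\end{definition}

Rule \eqref{step} has the form of the Erdős--Hajnal stepping-up colouring \cite{EHR}. A related notion for sequences of vectors appears in \cite{CJRT}.

The {\it labels of a set $R$ of leaves} are the numbers $\lambda(p\wedge q)$ for distinct $p,q\in R$.

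\begin{definition}[Rising and Falling Sets]\label{rise}
A single leaf is a rising set. Let $u_1,\dots,u_m$, $m\ge2$, be nodes listed from left to right, none under another, such that the sequence $\mu_i=\lambda(u_i\wedge u_{i+1})$ is monotone. Let $R_i$ be a rising set under $u_i$, and suppose that every label of every $R_i$ is smaller than every $\mu_j$. Then $R_1\cup\dots\cup R_m$ is rising. Falling sets are defined in the same way, with ``larger'' in place of ``smaller''.
\end{definition}

For $i<j$, the node $u_i\wedge u_j$ equals $u_l\wedge u_{l+1}$ for some $i\le l<j$. So the labels of the union are the $\mu_i$ together with the labels of the $R_i$.

\begin{lemma}\label{risedec}
In a tree-like set, every rising set is decomposable, and every falling set is the mirror image of a decomposable set.
\end{lemma}

\begin{proof}
Reflection corresponds to negating all labels, so it suffices to consider a rising set $R_1\cup\dots\cup R_m$. By induction, each $R_i$ is decomposable. By \eqref{step}, two points of one part and a point of a later part form a cup, while a point of one part and two points of a later part form a cap. Points of three different parts form a cup if $(\mu_i)$ increases, and a cap if it decreases. In the first case $R_1\cup\dots\cup R_{j-1}$ is deep below $R_j$ for all $j>1$. In the second case $R_j$ is deep below $R_{j+1}\cup\dots\cup R_m$ for all $j<m$.
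\end{proof}

\section{Large Tree-like Subsets}
\label{sec:tree}

In a tree-like set, the two halves under any node are mutually avoiding: no line spanned by one half meets the convex hull of the other. In general, $n$ points contain mutually avoiding sets of size only about $\sqrt n$ (see \cite{Aronov,PRT}), so a direct recursion yields height only of order $\log\log n$. Pach, Rubin and Tardos \cite{PRT} overcame a similar barrier for crossing families by using pairs of sets that are nearly avoiding. We choose the halves at random and remove the exceptions only at the end.

\begin{theorem}\label{treelike}
For every $H\ge1$, every set of at least $(4H)^{23H}$ points contains a tree-like subset of height $H$.
\end{theorem}

We need Willard's partition \cite{Willard} and a standard count for binary trees.

\begin{lemma}\label{part}
If $4^t$ divides $|Y|$, then $Y$ can be divided into $4^t$ parts of equal size so that every line meets the convex hulls of at most $3^t$ parts.
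\end{lemma}

\begin{proof}
Bisect $Y$ by a vertical line. By the ham-sandwich theorem, some line disjoint from $Y$ bisects both halves. Any line meets at most three of the four open regions so formed. Repeat the procedure inside each of the four parts.
\end{proof}

A {\it $0$-fork} is a single leaf. An {\it $H$-fork} is a union of two $(H-1)$-forks that lie under the two different children of some node.

\begin{lemma}\label{fork}
In a complete binary tree of height $N$, a set of leaves containing no $H$-fork has at most $\sum_{i<H}\binom Ni$ elements.
\end{lemma}

\begin{proof}
This is clear if $H=0$ or $N=0$. Otherwise one of the two halves of the set contains no $(H-1)$-fork. By induction, the size is at most $\sum_{i<H-1}\binom{N-1}i+\sum_{i<H}\binom{N-1}i=\sum_{i<H}\binom Ni$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{treelike}]
Put $t=\lceil5\log(4H)\rceil$, $\delta=(3/4)^t$ and $M=2\cdot4^t$. Since $(3/4)^5<1/4$, we have $\delta\le1/(16H^2)$. Also $\log M\le10\log(4H)+3\le11.5\log(4H)$, so $M^{2H}\le(4H)^{23H}$.

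\smallskip
{\it Step 1: a random hierarchy.} We assign a set $Y_v$ to each node $v$ of a complete binary tree of height $2H$. The root receives any $M^{2H}$ of the given points. Given $Y_v$ for an inner node $v$, divide it into its left and right halves, and partition each half by Lemma~\ref{part}. Choose a part $A_v$ of the left half and a part $B_v$ of the right half, uniformly and independently. Assign them to the left and right children of $v$, and continue independently in the two subtrees.

Each leaf receives one point, and these points are in left-to-right order. Conditionally on $Y_v$, any fixed line meets $\conv A_v$ with probability at most $\delta$, and the same holds for $\conv B_v$.

\smallskip
{\it Step 2: regular pairs.} Let $u$ be an inner node and $v$ a proper ancestor of $u$. Let $S$ be the set assigned to the child of $v$ that $u$ is not under. A {\it joining line} is a line through a point of $A_u$ and a point of $B_u$. Call $(u,v)$ {\it regular} if $S$ lies above all joining lines or below all of them. We claim that
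\begin{equation}\label{irr}
\Pr\big[(u,v)\text{ is not regular}\big]\le4\delta.
\end{equation}

Let $\ell^+$ and $\ell^-$ be the joining lines of largest and smallest slope. Then $A_u$ lies on or above $\ell^+$ and $B_u$ lies on or below it, and the reverse holds for $\ell^-$. Hence, outside the vertical strip spanned by $Y_u$, every joining line runs between $\ell^-$ and $\ell^+$. The set $S$ lies to one side of this strip. So if $(u,v)$ is not regular, then either one of $\ell^\pm$ meets $\conv S$, or $S$ lies strictly between $\ell^-$ and $\ell^+$.

Given $Y_v$, the set $S$ is independent of $(A_u,B_u)$. Thus the first event has probability at most $2\delta$.

For the second event, condition on $S$ and $Y_u$, and fix $q\in S$. The sets $A_u$ and $B_u$ are still independent and uniform. Let $I_A$ and $I_B$ be the intervals of slopes of the lines through $q$ that meet $\conv A_u$ and $\conv B_u$, respectively. If $q$ lies above one joining line and below another, then $s(p,q)-s(p',q)$ takes both signs for $p\in A_u$, $p'\in B_u$. Therefore $I_A$ and $I_B$ intersect, which means that $\min I_A\in I_B$ or $\min I_B\in I_A$. The event $\min I_A\in I_B$ says that a line determined by $q$ and $A_u$ meets $\conv B_u$, so it has probability at most $\delta$. The same holds for the other event, and \eqref{irr} follows.

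\smallskip
{\it Step 3: pruning.} Call a leaf {\it good} if all pairs of its proper ancestors are regular. By \eqref{irr}, a leaf fails to be good with probability at most $\binom{2H}2\cdot4\delta<1/2$. Fix an outcome with at least $2^{2H-1}$ good leaves. Since $\sum_{i<H}\binom{2H}i<2^{2H-1}$, Lemma~\ref{fork} gives an $H$-fork $X$ of good leaves. Together with their lowest common ancestors, the leaves of $X$ form a complete binary tree $T$ of height $H$.

\smallskip
{\it Step 4: labels.} Let $u$ and $v$ be inner nodes of $T$, with $v$ a proper ancestor of $u$. Choose $p,q,r\in X$ with $p\wedge q=u$ and $p\wedge r=v$. Write $u\prec v$ if $s(p,q)<s(p,r)$, and $v\prec u$ otherwise. The inequality says that $r$ is above the line $pq$ when $r$ lies to the right of $Y_u$, and that $r$ is below this line when $r$ lies to the left. By regularity, it does not depend on the choice of $p,q,r$.

Thus, for any leaf $p$, the relation $\prec$ orders the ancestors $p\wedge r$ in the same way as the slopes $s(p,r)$. In particular, it is a linear order on the inner nodes of every root-to-leaf path. Working down from the root, we can therefore choose distinct labels so that $u\prec v$ implies $\lambda(u)<\lambda(v)$. If $p<q<r$, then $p\wedge q$ and $q\wedge r$ are distinct ancestors of $q$, and their labels compare as $s(p,q)$ and $s(q,r)$ do. This is \eqref{step}.
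\end{proof}

\section{Rising and Falling Sets in Labelled Trees}
\label{sec:labels}

If the label of a node depends only on its depth, the next theorem follows from the monotone subsequence theorem of \cite{ES}. For arbitrary labels we keep track of a down-set of pairs at each node. Down-sets also serve as labels in the work of Moshkovitz and Shapira on monotone paths \cite{MS}.

\begin{theorem}\label{labels}
For every $h\ge1$, every labelled tree of height $65h^2$ has a rising or a falling set of at least $2^h$ leaves.
\end{theorem}

Throughout this section we assume that the tree has no such set.

\subsection{Diagrams and Stationary Nodes}

A {\it cell} is a pair of non-negative integers. For a node $v$ and a cell $(a,b)$, let $\Theta_v(a,b)$ be the set of real numbers $\theta$ such that both of the following exist under $v$:
\begin{itemize}
\item a rising set of at least $2^a$ leaves with all labels at most $\theta$;
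\item a falling set of at least $2^b$ leaves with all labels at least $\theta$.
\end{itemize}
The {\it diagram} of $v$ is $D(v)=\{(a,b):\Theta_v(a,b)\ne\varnothing\}$. It contains $(0,0)$, is closed under decreasing either coordinate, and lies in $\{0,\dots,h-1\}^2$. If $u$ is under $v$, then $\Theta_u(a,b)\subseteq\Theta_v(a,b)$, and hence $D(u)\subseteq D(v)$.

An inner node is {\it stationary} if it has the same diagram as both of its children.

\begin{lemma}\label{stat}
For every stationary node $v$ there are a cell $(a,b)$, called the corner of $v$, and a naming of its children as the low child $x$ and the high child $y$, such that:
\begin{enumerate}
\item[\rm(i)] $\lambda(v)\in\Theta_v(a,b)$;
\item[\rm(ii)] neither $(a+1,b)$ nor $(a,b+1)$ belongs to $D(v)$;
\item[\rm(iii)] $\Theta_x(a,b)\subseteq(-\infty,\lambda(v))$ and $\Theta_y(a,b)\subseteq(\lambda(v),\infty)$.
\end{enumerate}
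\end{lemma}

\begin{proof}
For a child $z$ of $v$, let $a_z$ be the largest integer such that some rising set under $z$ has at least $2^{a_z}$ leaves and all labels below $\lambda(v)$. Define $b_z$ in the same way for falling sets with all labels above $\lambda(v)$. Then
\begin{equation}\label{out}
(a_z+1,b_z+1)\notin D(z)=D(v).
\end{equation}
Indeed, a value $\theta\le\lambda(v)$ in $\Theta_z(a_z+1,b_z+1)$ would contradict the choice of $a_z$, and a value $\theta\ge\lambda(v)$ would contradict the choice of $b_z$.

Let $z,z'$ be the two children, and suppose that $a_z\le a_{z'}$ and $b_z\le b_{z'}$. Join the two rising sets, and also the two falling sets, by Definition~\ref{rise} with $m=2$. This shows that $\lambda(v)\in\Theta_v(a_z+1,b_z+1)$, contrary to \eqref{out}.

Hence the children can be named $x,y$ so that $a_x>a_y$ and $b_x<b_y$. Put $(a,b)=(a_x,b_y)$. Then (i) is immediate, (ii) follows from \eqref{out} for $z=x$ and $z=y$, and (iii) follows from $b_x<b$ and $a_y<a$.
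\end{proof}

Let $v$ be stationary with corner $(a,b)$. Its {\it width} $w(v)$ is the least integer $w\ge1$ for which at least one of the following holds:
\[
\text{(R)}\quad w>a\ \text{ or }\ (a-w,b+1)\in D(v);\qquad\quad
\text{(F)}\quad w>b\ \text{ or }\ (a+1,b-w)\in D(v).
\]
By minimality and (ii),
\begin{equation}\label{width}
(a-i,b+1)\text{ and }(a+1,b-i)\text{ are cells outside }D(v)\quad\text{for }0\le i<w(v).
\end{equation}
The {\it colour} of $v$ consists of four items:
\begin{itemize}
\item its corner;
\item the side, left or right, of its low child;
\item the letter R if (R) holds for $w=w(v)$, and the letter F otherwise;
\item the least power of two $W$ with $W\ge w(v)$.
\end{itemize}

\subsection{Monochromatic Subtrees}

A {\it subtree of depth $1$} is a single node. A {\it subtree of depth $d+1$} consists of a node and two subtrees of depth $d$, one under each of its children.

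\begin{lemma}\label{mono}
A subtree whose nodes are all stationary and have the same colour has depth at most $W+1$, where $W$ is the last item of this colour.
\end{lemma}

\begin{proof}
Suppose that such a subtree has depth $W+2$. Let $v$ be its top node and $(a,b)$ the common corner. Let $u_1,\dots,u_m$, where $m=2^{W+1}$, be its bottom nodes from left to right. Its other nodes are $z_i=u_i\wedge u_{i+1}$. Put $\mu_i=\lambda(z_i)$.

Let $z$ and $z'$ be nodes of the subtree. If $z'$ is under the low child $x$ of $z$, then $\lambda(z')\in\Theta_x(a,b)$ by (i), so $\lambda(z')<\lambda(z)$ by (iii). Likewise $\lambda(z')>\lambda(z)$ if $z'$ is under the high child. For each $i$, either $z_{i+1}$ is under the right child of $z_i$, or $z_i$ is under the left child of $z_{i+1}$. As all low children are on the same side, $(\mu_i)$ is monotone. Let $\mu_-$ and $\mu_+$ be its least and greatest terms. By (i), both belong to $\Theta_v(a,b)$.

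Assume that the letter of the colour is R. We claim that under each $u_i$ there is a rising set $R_i$ of at least $2^{a-W}$ leaves with all labels below $\mu_-$. Put $w=w(u_i)\le W$. If $w>a$, a single leaf will do. Otherwise take $\theta\in\Theta_{u_i}(a-w,b+1)$. If $\theta\ge\mu_-$, then the rising set given by $\mu_-\in\Theta_v(a,b)$ and the falling set given by $\theta$ show that $(a,b+1)\in D(v)$, contrary to (ii). So $\theta<\mu_-$, and the rising set given by $\theta$ proves the claim.

By Definition~\ref{rise}, the set $R_1\cup\dots\cup R_m$ is rising. It has at least $2^{W+1}2^{a-W}=2^{a+1}$ leaves, and its labels are at most $\mu_+$. Together with the falling set given by $\mu_+\in\Theta_v(a,b)$, it shows that $(a+1,b)\in D(v)$. This contradicts (ii).

For the letter F, the argument is the same with rising and falling sets, $a$ and $b$, and $\mu_-$ and $\mu_+$ interchanged.
\end{proof}

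\subsection{A Short Path}

\begin{proof}[\bf Proof of Theorem \ref{labels}]
For a colour $\gamma$, let $\rho_\gamma(v)$ be the greatest depth of a subtree under $v$ whose nodes all have colour $\gamma$, or $0$ if there is none. If $v$ itself has colour $\gamma$, then one of its children has a smaller value of $\rho_\gamma$.

Walk from the root to a leaf as follows. At a non-stationary node, go to a child with a smaller diagram. At a stationary node of colour $\gamma$, go to a child with a smaller value of $\rho_\gamma$. Neither the diagram nor any $\rho_\gamma$ increases along this path. Hence the path has fewer than $h^2$ non-stationary inner nodes. By Lemma~\ref{mono}, it has at most $W+1\le2W$ nodes of any given colour.

For each cell $e$ that is the corner of a stationary node on the path, let $w(e)$ be the largest width of such a node. Their colours have $W<2w(e)$, and the powers of two below $2w(e)$ sum to less than $4w(e)$. There are four choices of side and letter. So the path has at most $32\,w(e)$ nodes with corner $e$. We will show that
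\begin{equation}\label{sum}
\sum_e w(e)\le2h^2.
\end{equation}
The path then has fewer than $h^2+64h^2$ inner nodes, which contradicts the height of the tree.

For a cell $e$, let $\tau(e)$ be the number of nodes on the path whose diagram does not contain $e$. The function $\tau$ is non-decreasing in each coordinate. The diagrams along the path are nested, so \eqref{width} gives, for each corner $e=(a,b)$,
\[
\tau(a-i,b+1)>\tau(a,b)\quad\text{and}\quad\tau(a+1,b-i)>\tau(a,b)\qquad(0\le i<w(e)).
\]
If $\tau(a,b+1)\le\tau(a+1,b)$, charge $e$ {\it horizontally} to the $w(e)$ cells $(a-i,b+1)$. Otherwise charge it {\it vertically} to the $w(e)$ cells $(a+1,b-i)$.

Suppose that a cell $(a',b+1)$ is charged horizontally by two corners $(a_1,b)$ and $(a_2,b)$, where $a'\le a_1<a_2$. Then
\[
\tau(a',b+1)\le\tau(a_1,b+1)\le\tau(a_1+1,b)\le\tau(a_2,b)<\tau(a',b+1),
\]
which is impossible. In the same way, no cell is charged vertically twice. Horizontal charges fall in $\{0,\dots,h-1\}\times\{1,\dots,h\}$, and vertical ones in $\{1,\dots,h\}\times\{0,\dots,h-1\}$. This proves \eqref{sum}.
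\end{proof}

\section{Finding $k$-Convex Subsets}
\label{sec:lower}

\begin{proof}[\bf Proof of Theorem \ref{decomp}]
Apply Theorem~\ref{treelike} with $H=65h^2$, then Theorem~\ref{labels} and Lemma~\ref{risedec}.
\end{proof}

Taking $h=\lceil\log n\rceil$ and using Lemma~\ref{five}, we obtain $\log g_k(n)=O(\log^2n\log\log n)$ for all $k\ge3$. This is the upper bound in Theorem~\ref{inverse}. For larger $k$, several decomposable sets can be nested.

\begin{lemma}\label{nest}
For $j,h\ge1$, a tree-like set of height $65jh^2$ has a $7j$-convex subset of at least $2^{jh}$ points. If $j=1$, the subset is $3$-convex.
\end{lemma}

\begin{proof}
Select the root. For each selected inner node $u$, apply Theorem~\ref{labels} to the tree formed by $u$ and the $65h^2$ levels below it. Select the resulting nodes, at least $2^h$ in number, and call them the {\it successors} of $u$. After $j$ rounds we have a set $Q$ of at least $2^{jh}$ selected leaves. Any choice of one leaf under each successor of $u$ is a rising or falling set, so Lemma~\ref{five} applies to it by Lemma~\ref{risedec}. This settles the case $j=1$.

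Order $Q$ from left to right, and fix a line disjoint from $Q$. We may assume that it is not vertical. Call a node {\it cut} if the points of $Q$ under it lie on both sides of the line. At most two nodes of the same depth are cut. Otherwise, by $(*)$, we could obtain both a cup and a cap by choosing one point under each of three such nodes, whereas \eqref{step} gives the same answer for all choices.

Assign each separated pair of consecutive points of $Q$ to the lowest selected node $u$ above both. Then $u$ is cut, and the pair consists of the last point under a successor $u_i$ and the first point under the next successor $u_{i+1}$. At most two of the $u_i$ are cut. If $u_i$ is not cut, then the line also separates the first points under $u_i$ and $u_{i+1}$, and by Lemma~\ref{five} this happens for at most five values of $i$. So at most seven pairs are assigned to $u$.

There are at most $2j$ selected cut nodes, and hence at most $14j$ separated pairs. In the cyclic ordering the number of separated pairs is even and at most $14j+1$. Now apply Lemma~\ref{cyc}.
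\end{proof}

\begin{proof}[\bf Proof of the lower bound in Theorem \ref{main}]
Put $H=\lfloor\log n/(23\log\log n)\rfloor$. For large $n$ we have $65\le H$ and $4H\le\log n$, so $(4H)^{23H}\le n$. By Theorem~\ref{treelike}, any $n$ points contain a tree-like subset of height $H$, and hence one of every smaller height. Let
\[
j=\min\big\{\max\{1,\lfloor k/7\rfloor\},\ \lfloor H/65\rfloor\big\},\qquad h=\big\lfloor\sqrt{H/(65j)}\big\rfloor\ge1.
\]
Either $j=1$ or $7j\le k$, so Lemma~\ref{nest} gives a $k$-convex subset of at least $2^{jh}$ points. Since $k\le\log n/\log\log n$, we have $j\ge c_1k$ for an absolute constant $c_1>0$. Therefore
\[
\log f_k(n)\ge jh\ge\tfrac12\sqrt{jH/65}\ge c\sqrt{k\log n/\log\log n}.\qedhere
\]
\end{proof}

\section{Sets without Large $k$-Convex Subsets}
\label{sec:upper}

\subsection{The Construction}

We place the abscissae at sums of powers of a large base, and choose the ordinates so that each power has its own slope. The slopes follow the extremal permutation for the monotone subsequence theorem.

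Let $m,b\ge1$ be integers, $L=mb$ and $K=4L$. Write each index $i\in\{0,\dots,L-1\}$ as $i=\alpha b+\beta$ with $0\le\alpha<m$ and $0\le\beta<b$, and put $\lambda_i=\beta m+\alpha$. The numbers $\lambda_i$ form a permutation of $0,\dots,L-1$. Define
\[
X_{m,b}=\Big\{\sum_{i=0}^{L-1}\sigma_iK^i\,(1,\lambda_i)\ :\ \sigma_0,\dots,\sigma_{L-1}\in\{0,1\}\Big\}.
\]
We call the $\sigma_i$ the {\it digits} of a point. The $2^L$ points have distinct abscissae, and the points with prescribed digits $\sigma_i,\dots,\sigma_{L-1}$ are consecutive in the left-to-right order.

If $i$ is the highest index at which the digits of $p$ and $q$ differ, then
\begin{equation}\label{slope}
|s(p,q)-\lambda_i|\le\frac{(L-1)\sum_{l<i}K^l}{K^i-\sum_{l<i}K^l}\le\frac{L-1}{K-2}<\frac14.
\end{equation}
The three pairs formed by any three points do not all have the same highest differing index. So $X_{m,b}$ is in general position.

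\subsection{The Estimate}

\begin{lemma}\label{small}
Every $k$-convex subset $Q$ of $X_{m,b}$ satisfies $\log|Q|\le m\log(8k+4)+2kb$.
\end{lemma}

\begin{proof}
We may assume that $|Q|\ge3$. Take a cyclic ordering from Lemma~\ref{cyc} and cut it into a sequence $Q_m$. A {\it run} is a set of consecutive terms of this sequence. We construct runs $Q_m\supseteq Q_{m-1}\supseteq\dots\supseteq Q_0$ such that the points of $Q_\alpha$ agree in all digits of index at least $\alpha b$.

Given $Q_{\alpha+1}$, go through the indices $i=(\alpha+1)b-1,\dots,\alpha b$ in decreasing order. Whenever the points kept so far do not all have the same digit $\sigma_i$, keep only those with the more frequent value (either value in case of a tie), and mark one discarded point as $r_i$. The survivors are exactly the points of $Q_{\alpha+1}$ in some vertical strip. The two boundary lines of the strip separate at most $4k$ consecutive pairs, so the survivors form at most $2k+1$ runs. Let $Q_\alpha$ be a longest one.

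The run $Q_0$ consists of a single point $q$. If $d$ points were marked in total, then
\begin{equation}\label{size}
|Q|\le2^d(2k+1)^m.
\end{equation}

A marked point $r_i$ with $i=\alpha b+\beta$ lies in $Q_{\alpha+1}\setminus Q_\alpha$, and $i$ is the highest index at which it differs from $q$. List the marked points in the order of the sequence $Q_m$. Since the runs are nested, $\alpha$ is first non-increasing and then non-decreasing along this list. So at most $2(m-1)$ pairs of neighbours in the list have different values of $\alpha$.

Every other pair of neighbours has different values of $\beta$. Consider the vertical line through $q$ and the $b-1$ lines through $q$ with slopes $m-\frac12,\,2m-\frac12,\,\dots,\,(b-1)m-\frac12$. By \eqref{slope}, these $b$ lines contain no other point of $Q$, and any two marked points with different values of $\beta$ are separated by one of them. After a slight shift off $q$, each line separates at most $2k$ consecutive pairs of $Q$, and hence at most $2k$ pairs of neighbours in the list.

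Therefore $d-1\le2(m-1)+2kb$. Substituting $d\le2m+2kb$ into \eqref{size} proves the lemma.
\end{proof}

\begin{proof}[\bf Proof of the upper bound in Theorem \ref{main}]
We only need $3\le k\le\log n$. Put
\[
m=\Big\lceil\sqrt{k\log n/\log k}\,\Big\rceil,\qquad b=\Big\lceil\sqrt{\log k\cdot\log n/k}\,\Big\rceil.
\]
Then $mb\ge\log n$, so $X_{m,b}$ has at least $n$ points. Apply Lemma~\ref{small} to the subsets of any $n$ of them. As $\log(8k+4)\le4\log k$, we get
\[
\log f_k(n)\le6\sqrt{k\log k\cdot\log n}+4\log k+2k\le12\sqrt{k\log k\cdot\log n}.\qedhere
\]
\end{proof}

Finally, let $N=g_k(n)$ with $k$ fixed and $n$ large. Then $k\le\log N$ and $n\le f_k(N)$, so $\log^2n\le144\,k\log k\cdot\log N$. This is the lower bound in Theorem~\ref{inverse}, whose proof is now complete.

\section{Conclusion}
\label{sec:concl}

For every fixed $k\ge3$, the function $f_k(n)$ grows faster than any power of $\log n$ and more slowly than any power of $n$, and $\log f_k(n)=(\log n)^{1/2+o(1)}$. Together with the known cases $k=1$ and $k=2$, this determines the type of growth in the $k$-convex polygon problem for every fixed $k$.

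A factor $\sqrt{\log\log n}$ remains between our bounds on $\log f_k(n)$. It is lost only in Theorem~\ref{treelike}. Indeed, Theorem~\ref{labels} is sharp up to its constant, as Lemmas~\ref{five}, \ref{risedec} and~\ref{small} show for the sets $X_{m,m}$, which are tree-like by \eqref{slope}.

\medskip
\noindent\textbf{Open Question.} Is $\log f_3(n)=\Theta(\sqrt{\log n})$?
\medskip

We expect the answer to be yes. It is also open whether the factor $\log k$ in Theorem~\ref{main} is needed, and how fast $k$ must grow with $n$ for $f_k(n)$ to be polynomial in $n$. Our upper bound shows that $k$ must be at least of order $\log n/\log\log n$.

\end{document}
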